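# Exact sampling of closed and confined random walks in 3-space in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed random walk with edgelengths $r_1,\dots,r_n$ is a sequence of independent, uniformly oriented steps in $\mathbb R^3$, conditioned to return to its starting point. It is in rooted spherical confinement of radius $R$ if it is also conditioned to stay within distance $R$ of that point. Cantarella and Shonkwiler constructed a Markov chain which converges geometrically to this distribution. For equilateral walks, exact samplers have since been found which take time $\Theta(n^2)$ without confinement and $\Theta(n)$ when $R$ equals the edgelength.

We give an exact sampler for all edgelengths and all radii $R\le\infty$. It uses $O(n)$ real-arithmetic operations in expectation, setup included, with a constant independent of the edgelengths and of $R$. This order is optimal.

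## 1. Introduction.

The distances from the first vertex of a closed random walk to the other vertices satisfy a list of triangle inequalities. Building on Kapovich and Millson [10], Cantarella and Shonkwiler [6] showed that these distances are uniformly distributed on the polytope which the inequalities define. Confining the walk to a ball about its first vertex only adds linear inequalities. Their main sampling theorem is that a Markov chain based on hit-and-run in this polytope converges geometrically, for any edgelengths and any radius.

That chain gives approximate samples, at a rate which depends on the shape of the polytope. The fast exact samplers found later cover two equilateral cases. Without confinement, the expected time was brought down to $\Theta(n^{5/2})$ in [3] and to $\Theta(n^2)$ in [5]. In the tightest possible confinement, Shonkwiler and Theis [16] achieved $\Theta(n)$. We prove that exact sampling in expected time $O(n)$ is possible for every choice of edgelengths and radius, with an absolute constant (Theorem 20). The bound is new even for unconfined equilateral polygons.

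We treat unconfined polygons first, by a recursion which leaves the longest edges for last. We then turn to confinement, which typically has exponentially small probability. We cut the walk into blocks, each of which is confined with probability bounded below, and join the blocks using a general sampling theorem for log-concave chains.

Several of our tools are borrowed. Exponential tilting and reflection are classical. The recursion is a form of the probabilistic divide-and-conquer method of Arratia and DeSalvo [2], and early rejection of walks is the idea behind [5]. We rely throughout on Huber's Bernoulli factory [9].

## 2. The fan polytope and exact simulation.

Let $v_0,\dots,v_n=v_0$ be the vertices of a polygon, with $|v_k-v_{k-1}|=r_k>0$, and put $d_k=|v_k-v_0|$. Thus $d_1=r_1$ and $d_{n-1}=r_n$. For $\max(r_1,r_n)\le R\le\infty$, the *fan polytope* $P(\vec r,R)$ consists of the $(d_2,\dots,d_{n-2})$ with
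$$|d_k-d_{k-1}|\le r_k\le d_{k-1}+d_k,\qquad d_k\le R\qquad(2\le k\le n-1).\tag{1}$$
The *standard measure* is the law of independent, uniformly oriented edges conditioned on closure, taken modulo rotations. It is the normalized symplectic volume, and it is preserved when edges are reordered along with their lengths.

**Theorem 1** (Cantarella and Shonkwiler [6]). *Under the standard measure conditioned on $\max d_k\le R$, the diagonal lengths are uniform on $P(\vec r,R)$. The dihedral angles about the diagonals are uniform, and are independent of each other and of the lengths.*

We count as one operation each arithmetic step, comparison, elementary function evaluation, uniform random variate, and rounding of a number of size $O(n)$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive absolute constants unless we say otherwise. Finitely many such constants are built into the algorithm.

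A *trial* for a measure $\pi$ of mass at most one returns a point in each set $E$ with probability $\pi(E)$, and otherwise fails. If we record only success or failure, we call it a *coin*. Repeating a trial until it succeeds samples the normalized measure. We can *thin* a trial by any computable factor in $[0,1]$, by randomly discarding its output. We can also *amplify* it.

**Theorem 2** (Huber [9]). *Given $A>1$, $\epsilon\in(0,1)$ and a coin of unknown probability $p\le(1-\epsilon)/A$, one can flip a coin of probability $Ap$ using at most $9.5A/\epsilon$ flips of the given coin in expectation.*

By thinning first we may assume $A\ge2$, and then the additional work is $O(1)$ per flip on average. The procedure must be correct for $p=0$, so it never succeeds without seeing a success. Returning the first successful output therefore turns a trial for $\pi$ into a trial for $A\pi$.

We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use two standard facts about a random variable $X$ with log-concave density $\varphi$ and standard deviation $s$ (cf. [12], Section 5).

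- **(L1)** We have $\varphi\le1/s$ and $\varphi(x)\lesssim s^{-1}e^{-c|x-\mathbb EX|/s}$. For an absolute $c_0\in(0,1)$, we have $\varphi(x)\gtrsim1/s$ when $|x-\mathbb EX|\le2c_0s$.
- **(L2)** The ratio $\varphi(y)/\mathbb P(X>y)$ is nondecreasing and $\varphi(y)/\mathbb P(X<y)$ is nonincreasing. In particular, $\varphi(y)\ge\mathbb P(X<y)\varphi(x)$ for $x\ge y$, and symmetrically.

## 3. The end-to-end distance of an arm.

### 3.1. A killed random walk.

Given a list $r_1,\dots,r_m$, write
$$\rho=\max r_i,\qquad\sigma^2=\sum r_i^2,\qquad w^2=\sigma^2-\rho^2.$$
Let $f$ be the density of a sum of independent uniform variables on the intervals $[-r_i,r_i]$, taken right-continuous on $[0,\infty)$. It is even and log-concave, with $f(0)\asymp1/\sigma$. Let $g$ be the same density with one longest entry omitted.

Start a walk with these steps at $x>0$, and kill it as soon as two consecutive positions sum to less than the corresponding $r_i$. Its final position has subprobability density
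$$G(x,y)=f(y-x)-f(y+x),\qquad y>0.\tag{2}$$
For one step this is immediate. The general case follows because (2) is the kernel of convolution with $f$ on odd functions.

Let $V$ denote the volume of the unconfined fan polytope. By (2),
$$\frac{V(r_1,\dots,r_m,y)}{\prod2r_i}=F(y):=-f'(y)=\frac{g(y-\rho)-g(y+\rho)}{2\rho},\qquad y>0.\tag{3}$$
It follows that $V(r_1,\dots,r_n)$ equals $-\frac12\prod(2r_i)$ times the second derivative at $0$ of the density for all $n$ lengths. In particular, $V$ is symmetric.

We set $F=0$ on the negative axis. For $y\le R$, define $F^R(y)$ as in (3), using the confined polytope. Both functions are log-concave for $m\ge2$, and both are a point mass at $r_1$ for $m=1$. Using the subscript $k$ for the first $k$ edges, we have
$$F_k^R(y)=\frac1{2r_k}\int_{|y-r_k|}^{\min(y+r_k,R)}F^R_{k-1}.\tag{4}$$

The next two lemmas are proved in Appendix A.

**Lemma 3.** *Consider a walk with independent log-concave steps and total variance $s^2$. For each $\theta>0$, the event that it always stays within $\theta s$ of its mean has probability at least $c_\theta>0$. On this event, the final position has subprobability density at least $c_\theta/s$ at its mean.*

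**Lemma 4.** *There is an absolute $\delta_0>0$ for which the following hold, with $m\ge2$ in* (a) *and* (d).

- (a) $F\lesssim1/(\sigma w)$.
- (b) $F(y)\asymp y/\sigma^3$ *if $\rho\le\delta_0\sigma$ and $0<y\le\delta_0\sigma$.*
- (c) $f(y)\le f(0)e^{-cy^2/\sigma^2}$ *if $y\ge\rho$.*
- (d) $F(y-u)\ge F(y)/e$ *if $y\ge\rho$ and $0\le u\le c\min(w,y)$.*

### 3.2. Tilting and slack.

To *tilt* a step by $\lambda$ is to multiply its density by $e^{\lambda z}$ and normalize. The tilted step has mean $r\coth(\lambda r)-1/\lambda$ and variance $\asymp\min(r^2,\lambda^{-2})$.

**Definition 5.** Let $\mu(r,t)=r-t$ if $r\ge2t$, and $\mu(r,t)=r^2/(4t)$ otherwise. For $0\le z<\sum r_i$, the *slack* $t(z)$ is the positive solution of
$$\sum\mu(r_i,t)=z+t.$$
For larger $z$, put $t(z)=0$. A function $\varphi$ has *shape $(\lambda,s)$ at $z$* if $\varphi(z)>0$ and
$$\varphi(z+h)\gtrsim\varphi(z)e^{-\lambda h}\ \text{ for }|h|\le cs,\qquad\varphi(z+h)\lesssim\varphi(z)e^{-\lambda h-c|h|/s}\ \text{ for all }h.$$

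Slack does not decrease when entries are added. Since $\mu(r,t)\le\min(r,r^2/4t)$, we have $t\le\sigma/2$, and
$$z-\rho+t\le w^2/(4t)\qquad\text{when }t=t(z)>0.\tag{5}$$
In particular, $t(z)\le w/2$ for $z\ge\rho$. Also, if $\rho\le z\le\sigma/4$, then $t(z)\ge z$.

**Lemma 6.** *For $0\le z<\sum r_i$, one can compute $t=t(z)$ and a tilt $\lambda\ge0$ in $O(m)$ operations so that the following holds. If $s$ is the standard deviation of the tilted sum, then its mean is within $c_0s$ of $z$, and $t\asymp\min(s,1/\lambda)$.*

The proof is in Appendix B. By (L1), the tilted sum has density $\asymp1/s$ at $z$, and $f$ has shape $(\lambda,s)$ at $z$. Hence for $h\ge0$,
$$f(z+ct)\gtrsim f(z),\qquad f(z+h)\lesssim f(z)e^{-ch/t},\qquad f(z-h)\lesssim f(z)e^{Ch/t}.\tag{6}$$

**Lemma 7.** *Suppose $\rho\le R$, $\sigma\le5R$ and $t=t(R)>0$. Then $F(R)\asymp f(R)/t$, and $F$ has the same shape $(\lambda,s)$ at $R$ as $f$.*

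*Proof.* We have $s^2\lesssim w^2+\min(\rho^2,\lambda^{-2})\lesssim w^2+t^2\lesssim w^2$. Lemma 4(a),(c) therefore gives $f(R-cs)\le(1-c)f(0)$. By (L2), $F(y')\lesssim F(y)$ whenever $R-cs\le y\le y'$.

For $|y-R|\le cs$ we have $f(y+Ct)\le f(y)/2$, so $F(y)\gtrsim f(y)/t$. For $y\ge R$, integrating over $[y-ct,y]$ gives $F(y)\lesssim f(y-ct)/t$. For $y<R$, monotonicity of $F/f$ gives $F(y)\lesssim f(y)/t$. These three bounds prove the lemma. ∎

**Lemma 8.** *If $r_1,y\le R$, then $F(y)-F^R(y)\le F(2R-y)$.*

*Proof.* Decompose an unconfined path at its first position $z>R$. Since $|z-(2R-y)|\le z-y$, formula (2) for the remaining steps gives $G(z,y)\le G(z,2R-y)$. ∎

## 4. Sampling unconfined polygons.

We begin with slices of a box. Densities on a hyperplane $\sum z_i=z$ are taken with respect to any $m-1$ of the coordinates.

**Proposition 9.** *Let $p_1,\dots,p_m$ be densities of tilted uniform steps, with arbitrary tilts and total variance $s^2$. For every $z$, there is a trial of expected cost $O(m)$ with density $\frac s2\prod p_i(z_i)$ on $\sum z_i=z$.*

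*Proof.* By (L1), this density has mass at most $1/2$. For $m=1$ we flip one explicit coin.

Otherwise, use linear-time selection to find the $\lceil m/1600\rceil$ steps of largest variance. Their total variance $s_1^2$ satisfies $s\le40s_1$. Draw the other steps independently, and call the trial recursively on the selected steps with the remaining sum. This gives density $\frac{s_1}2\prod p_i$. Thin by $s/(40s_1)$ and amplify by $40$, with $\epsilon=1/2$. By Wald's identity, the worst expected cost satisfies
$$T(m)\le760\bigl(Cm+T(\lceil m/1600\rceil)\bigr).$$
Since $760<1600$, we get $T(m)=O(m)$. ∎

**Theorem 10.** *For any $n\ge3$ edgelengths, one can compute a number $\widehat V$ with $V\le\widehat V\le CV$ in $O(n)$ operations. If $V>0$, there is a trial of expected cost $O(n)$ with constant density $1/\widehat V$ on $P(\vec r,\infty)$.*

*Proof.* The case $n=3$ is trivial. We may choose the order of the edges. Indeed, by Theorem 1 we can attach uniform angles, build the polygon, restore the original order and read off its diagonals.

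Put the two longest edges $x\le y$ first and last. Let $f,\sigma$ refer to the other $m=n-2$ edges. We may assume that their total length exceeds $y-x$, since otherwise $V=0$. Convexity of $-\log f$ and Lemma 4(c) give
$$\log\frac{f(y-x)}{f(y+x)}\ge\frac{2x}{x+y}\log\frac{f(0)}{f(x+y)}\gtrsim\frac{xy}{\sigma^2}.$$
Therefore
$$G(x,y)\gtrsim f(y-x)\min(1,xy/\sigma^2).\tag{7}$$

Take $\lambda,s$ from Lemma 6 with $z=y-x$. The product of the tilted densities is a known constant on the set of walks from $x$ to $y$. By (7), its integral over the surviving walks is $\gtrsim s^{-1}\min(1,xy/\sigma^2)$.

Fix a small absolute $c_1$. If $xy\ge c_1\sigma^2$, apply Proposition 9 and discard killed walks. This trial has a known constant density and succeeds with probability $\gtrsim1$, as required.

Suppose instead that $xy<c_1\sigma^2$. The tilted mean is at least $\sigma^2\min(\lambda,1/x)/4$ and at most $y+\sigma$. Hence
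$$\lambda x\le4(x/\sigma+xy/\sigma^2)<1,$$
so each tilted variance is comparable to $r_i^2$. Divide the $m$ edges into three parts, each with sum of squares at least $\sigma^2/4$. By repeated selection, order each part in linear time so that its first $2^j$ entries are its largest, for every $j$. Its first $k$ steps then have standard deviation $s_k\gtrsim\sigma\sqrt{k/m}$.

Run the tilted walk from $x$ through the first part, stopping if it is killed. Writing $S_k$ for the tilted partial sums, (2) shows that it survives $k$ steps with probability
$$\mathbb P(S_k>-x)-e^{-2\lambda x}\mathbb P(S_k>x)\le2x/s_k+2\lambda x.$$
The run therefore succeeds with probability at most $\pi_1=C(x/\sigma+xy/\sigma^2)$. Summing over $k$, and noting that $x\ge\sigma/\sqrt m$, its expected cost is $O(m\pi_1)$. We can thus amplify it by $A_1=\max(1,1/(2\pi_1))$ at cost $O(m)$.

Do the same backwards from $y$ through the second part. Here the tilt is $-\lambda$, so the survival probability is at most $2y/s_k$. We can amplify by $A_2=\max(1,c\sigma/y)$ at cost $O(m)$.

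Finally, join the two runs through the third part using Proposition 9, and discard killed walks. The density is again a known constant. The success probability is $\gtrsim A_1A_2\,xy/\sigma^2\gtrsim1$. ∎

## 5. Sampling log-concave chains.

Let $\nu$ be the measure $e^{-x}dx$ on $[0,\infty)$. Fix $\gamma>0$ and a nondegenerate compact interval $I\subset(0,\infty)$. Constants in this section may depend on $\gamma$ and $I$. Suppose that
$$Q_1,\dots,Q_N:[0,\infty)^2\to[0,1]\ \text{ are log-concave, and }\ Q_j\ge\gamma\text{ on }I\times I.\tag{8}$$
We wish to sample the probability measure $\pi\propto\prod_jQ_j(x_{j-1},x_j)\prod_j\nu(dx_j)$ using only coins for the $Q_j$.

For $a<b$, let $Q_{ab}(x_a,x_b)$ be the integral of $Q_{a+1}\cdots Q_b$ over the intermediate variables. Let $Z_{ab}=\iint Q_{ab}\,d\nu\,d\nu$, so that $Z_{ab}\ge e^{-C(b-a)}$. Let $I'$ be the middle half of $I$. Call a nonzero bounded function $\varphi\ge0$ *level* if $\sup\varphi\le A\inf_{I'}\varphi$.

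**Lemma 11.** *If the constant $A$ is large enough, the map $\varphi\mapsto\int\varphi(x)Q_j(x,\cdot)\,\nu(dx)$ preserves level log-concave functions. So does its transpose.*

*Proof.* Normalize $\inf_{I'}\varphi=1$ and put $J=\int_I\varphi\,d\nu$. The image is at most $\int\varphi\,d\nu\le A$ everywhere, and at least $\gamma J$ on $I$. We may therefore assume $J<1/\gamma$.

For each $x$, choose $\theta\in(0,1/2)$ with $(1-\theta)I'+\theta x\subset I$. On that interval $\varphi\ge\varphi(x)^\theta$. Thus $\varphi(x)\le\Psi(x)$, for a finite function $\Psi$ independent of $\varphi$ and $A$. By dominated convergence,
$$\int\varphi\,d\nu\le\int\min(A,\Psi)\,d\nu=o(A)\qquad(A\to\infty).$$
For large $A$ this is at most $A\gamma\nu(I')\le A\gamma J$. ∎

Level functions are closed under sums, and any two of them satisfy
$$\int\varphi\psi\,d\nu\gtrsim\int\varphi\,d\nu\int\psi\,d\nu.\tag{9}$$
In particular, $Z_{ab}\gtrsim Z_{ak}Z_{kb}$ for $a<k<b$.

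**Lemma 12.** *Let $h(x)$ and $h^*(y)$ be the two marginals of $Q_{ab}$ with respect to $\nu$. Then, for all $x,y$,*
$$|Z_{ab}Q_{ab}(x,y)-h(x)h^*(y)|\le Ce^{-c(b-a)}Z_{ab}^2.$$

*Proof.* Consider the chain formed by any $L$ consecutive kernels. By Lemma 11, two consecutive variables $(X,Y)$ have a log-concave density $p$ with $p\gtrsim1$ on $I'\times I'$ and $p\lesssim e^{-x-y}$. We claim that for each $\eta>0$, and all $\varphi,\psi$ with values in $[0,1]$,
$$\operatorname{Var}\varphi(Y)\le\eta+C_\eta\Delta,\qquad\text{where }\Delta=\mathbb E|\varphi(Y)-\psi(X)|.$$

Shrink the convex set $\{p\ge\theta\}$ by the factor $1-\theta$ towards the center of $I'\times I'$. For small $\theta=\theta(\eta)$, the result carries probability at least $1-\eta$. The squares of a grid of mesh $c\theta$ which meet it lie in $\{p\ge\theta\}$. They are bounded in number and connected through shared sides. On each square, $\varphi$ and $\psi$ are within $O_\eta(\Delta)$ of a common constant in $L^1$. The constants of adjacent squares differ by $O_\eta(\Delta)$, which proves the claim.

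Now take a $[0,1]$-valued function of the last variable, and let $\varphi_j$ be its conditional expectation given $x_j$. The quantities
$$\mathbb E(\varphi_j-\varphi_{j-1})^2=\operatorname{Var}\varphi_j-\operatorname{Var}\varphi_{j-1}$$
sum to at most one, so one of them is at most $1/L$. By the claim, the conditional expectation given the first variable has variance at most $\eta+C_\eta/\sqrt L$. Covariances between $[0,1]$-valued functions of the first and last variables therefore tend to zero uniformly as $L\to\infty$.

Apply this to $Q_{a+1}(x,\cdot)$ and $Q_b(\cdot,y)$, in the chain with variables $x_{a+1},\dots,x_{b-1}$. It shows that
$$D_{ab}:=\sup|Q_{ab}(x,y)Q_{ab}(x',y')-Q_{ab}(x,y')Q_{ab}(x',y)|=o(Z_{ab}^2)$$
uniformly as $b-a\to\infty$. The Cauchy–Binet identity gives $D_{ab}\le D_{ak}D_{kb}$. Cutting into pieces of large bounded length and using (9), we obtain $D_{ab}\le Ce^{-c(b-a)}Z_{ab}^2$. Integrating over $x'$ and $y'$ finishes the proof. ∎

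**Theorem 13.** *Assume (8). Suppose a coin of probability $Q_j(x,y)$ can be flipped at expected cost at most $m_j\ge1$, for all $x,y$. Then $\pi$ can be sampled exactly at expected cost $O(\sum m_j)$. Moreover, $\mathbb E_\pi[1/Q_j]=O(1)$.*

*Proof.* We first draw a tree, once and for all. Take a stretch of $\ell$ consecutive kernels, initially all of them. If $\ell$ exceeds a large constant, remove a *window* of $L=\lceil\sqrt{\log\ell}\,\rceil$ consecutive kernels, placed uniformly at random in the middle third. Recurse on the two remaining stretches.

Let $Q,Z,h,h^*$ belong to a window. By Lemma 12, with $\eta=Ce^{-cL}\le1$, the numbers
$$p_1=\tfrac14ZQ(x,y),\qquad p_2=\tfrac14(h(x)+\eta Z)(h^*(y)+\eta Z)$$
satisfy $p_2-p_1\ge\eta^2Z^2/8\ge e^{-CL}$. We have coins for $Q,Z,h,h^*$: draw the missing variables from $\nu$ and flip all the coins in the window. Products and averages then give coins for $p_1$ and $p_2$.

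We can also flip $p_1/p_2$, by a known construction (cf. [15, 1]). Doubling the coin $(1+p_1-p_2)/2$ and taking the complement gives $p_2-p_1$. Now repeatedly flip one of $p_1$ and $p_2-p_1$, chosen at random, until one succeeds. The winner is $p_1$ with probability $p_1/p_2$. All this uses $e^{CL}$ passes through the window in expectation.

To each stretch, assign the measure defined by its kernels, with an extra factor $h^*+\eta Z$ from the window on its left and $h+\eta Z$ from the window on its right, where these exist. Sample a leaf by plain rejection. For any other stretch, sample its two children independently and accept with the coin $p_1/p_2$ of its window, repeating until acceptance. The extra factors at that window cancel. By induction, the output has the assigned measure, with the interiors of the windows integrated out. At the end, fill in each window by rejection.

It remains to bound the cost. Let $\varphi,\psi$ be the functions at the two ends of a window obtained by integrating out the children, omitting this window's factors. They are level by Lemma 11. Normalize them to have integral one. Then $A_1=\int\varphi h\,d\nu/Z$ and $A_2=\int\psi h^*\,d\nu/Z$ are $\gtrsim1$ by (9). The acceptance probability is at least
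$$\frac{A_1A_2-\eta^2}{(A_1+\eta)(A_2+\eta)}\ge1-C\eta.$$
Lengths change geometrically along a branch, so the values of $\eta$ on a branch have bounded sum. Every stretch is therefore attempted $O(1)$ times in expectation.

By (9), $\mathbb E_\pi[1/Q_{ab}]\lesssim1/Z_{ab}$. This proves the last assertion of the theorem, and shows that filling a window takes $e^{CL}$ attempts on average.

Charge each leaf to its adjacent window which is higher in the tree. A window is then charged at most $e^{CL}$ times the sum of the $m_j$ in its stretch within distance $O(L)$ of it. A fixed index in the stretch is that close with probability $O(L/\ell)$. The terms $e^{CL}L/\ell$ have bounded sum along any branch, so the expected charge to index $j$ is $O(m_j)$. ∎

## 6. Sampling polygons in rooted spherical confinement.

From now on $n\ge4$, $R<\infty$, and $P(\vec r,R)$ has nonempty interior. Write
$$u_k=R-d_k,\qquad\varepsilon_k=2R-r_k>0,\qquad\|i,j\|^2=\sum_{i<k\le j}r_k^2.$$
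The inequalities (1) become
$$u_k\ge0,\qquad|u_k-u_{k-1}|\le r_k,\qquad u_{k-1}+u_k\le\varepsilon_k.\tag{10}$$
An edge is *long* if $r_k>R$. As before, $F_k,f_k,\sigma_k,w_k,\rho_k$ refer to the first $k$ edges, and we abbreviate $t_k=t_k(R)$. A tilde denotes the same object for the reversed list $r_n,\dots,r_{k+1}$.

We will fix absolute constants in the order $K_0,\delta,K,K_1,\kappa,M$. Here $\delta$ and $\kappa$ are small, the others are large, and $K\ge9$.

### 6.1. Cutting the walk into blocks.

Choose vertices $2\le a\le b\le n-2$ and numbers $\alpha,\beta\in(0,\infty]$. Starting from $\alpha_a=\alpha$ and $\beta_b=\beta$, define
$$\alpha_k^2=\min(\alpha_{k-1}^2+r_k^2,\varepsilon_k^2),\qquad\beta_{k-1}^2=\min(\beta_k^2+r_k^2,\varepsilon_k^2)\qquad(a<k\le b).$$
Put $\tau_k=\min(\alpha_k,\beta_k)$. This will be the typical distance of vertex $k$ from the wall. The recursions give
$$\tau_{k-1},\tau_k\le\varepsilon_k,\qquad|\tau_k^2-\tau_{k-1}^2|\le r_k^2.\tag{11}$$

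**Definition 14.** The left end $(a,\alpha)$ is *admissible* if $\tau_a<\infty$ and:

- **(E1)** $F_a^R(R-u)\ge F_a(R)/M>0$ for $\kappa\tau_a/4\le u\le4\kappa\tau_a$.
- **(E2)** For $0\le u\le\min(R,\varepsilon_a)$, the ratio $F_a(R-u)/F_a(R)$ is at most $Me^{-(K+1)u/\alpha}$ if $\alpha<\infty$, and at most $Me^{Ku/(2\tau_a)}$ if $\alpha=\infty$.

Admissibility of the right end $(b,\beta)$ is defined symmetrically.

**Proposition 15.** *Given two admissible ends, $P(\vec r,R)$ can be sampled uniformly in expected time $O(n)$.*

*Proof.* Cut at $a$. After a cut at $i$, cut at the first $j\le b$ with $\|i,j\|\ge\tau_i/2$, if there is one. This divides the polygon into an initial piece, some *blocks*, and a final piece.

A cut $k$ is *owned* by the piece on its left if $\alpha_k\le\beta_k$, and otherwise by the piece on its right. Put $x=u_k/\tau_k$. Give the owner the weight $e^{(K+1)x}$ and the other piece the weight $e^{-Kx}$. Together these cancel the density of $\nu$.

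For each piece we construct a trial which, given the values at its cuts, has constant density on the paths satisfying (10). Its success probability $Q$ will be proportional to the volume of these paths times the weights of the piece, so $Q$ is log-concave. We also show that $Q\gtrsim1$ when the cut variables lie in $I=[\kappa,2\kappa]$.

*The weight of a block.* Consider a block from $i$ to $j$, with total weight $e^W$. Put $s=\|i,j\|$, $S=u_j-u_i$ and $S'=u_{j-1}-u_i$. We claim that every path satisfying (10) has
$$W\le C\,(1+|S'|/\tau_i+|S|/s).\tag{12}$$
For $i<k<j$, (11) gives $r_k<\tau_i/2\le\tau_k\le\varepsilon_k$, and so $\varepsilon_k>R$.

Suppose the block owns $j$. Unrolling the recursion, either $\tau_j\ge\varepsilon_k$ for some $i<k\le j$, or $\tau_j^2=\alpha_i^2+s^2$. In the first case $u_j\le\tau_j$. In the second, (11) forces $\alpha_i=\tau_i$, so the block does not own $i$. Also $\tau_j\ge s$ and $\tau_j\ge\sqrt{5/4}\,\tau_i\ge(K+1)\tau_i/K$, whence $W\le(K+1)|S|/s$.

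We may thus assume that $u_j\le\tau_j$ if the block owns $j$, and that the block owns $i$. If $\tau_i\ge\varepsilon_k$ for some $i<k\le j$, then $u_i\le\tau_i+|S'|$, and (12) follows. Otherwise $\tau_i^2=\beta_j^2+s^2$, so $\tau_i\ge s$ and $K\tau_i\ge(K+1)\tau_j$. Then $W\le2K+1+(K+1)|S|/s$. This proves (12).

*The trial for a block.* Choose two random signs, tilt the steps by the factor $\exp(\pm CS'/\tau_i\pm CS/s)$, and apply Proposition 9. The tilts $\lambda_k$ satisfy $\sum\lambda_k^2r_k^2\lesssim1$. Hence the total normalizing constant is $\asymp1$ and the total variance is $\asymp s^2$. By (12), the explicit density of this mixture is at least $cse^W/\prod2r_k$ on paths satisfying (10). Thin to exactly that density, and discard all other paths.

Thus $Q=cse^WG^R$, where $G^R$ is the density of the untilted walk from $u_i$ to $u_j$ subject to (10). We must show $G^R\gtrsim1/s$ when $u_i/\tau_i,u_j/\tau_j\in I$. By (11), it is enough to keep $0\le u_k\le\tau_k/2$.

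If $r_j\ge\tau_i/4$, Lemma 3 keeps the walk within $\kappa\tau_i/4$ of $u_i$ until time $j-1$, with probability $\gtrsim1$. Since $\tau_i,\tau_j\lesssim r_j$ and $\kappa$ is small, the last step reaches $u_j$ with density $1/(2r_j)\gtrsim1/s$.

If $r_j<\tau_i/4$, all the $\tau_k$ in the block are comparable to $s$. A common tilt of size $O(\kappa/s)$ makes the mean of the walk move monotonically from $u_i$ to $u_j$. It changes the density of paths with these endpoints by a bounded factor. Lemma 3 with $\theta=c\kappa$ now gives the bound.

*The initial piece.* Apply Theorem 10 to $(r_1,\dots,r_a,R-u)$, and call its volume estimate $\widehat V(u)$. Discard unconfined paths, and thin by $c\widehat V(u)/\widehat V(0)$ times the weight. By (E2) this factor is at most one, and (E1) gives $Q\gtrsim1$ on $I$.

*The final piece.* Let $i$ be the last cut, so $\|i,b\|<\tau_i/2$. We claim that its weight, times the bound in (E2) at $u_b$, is $\lesssim\exp(C|u_b-u_i|/\tau_i)$. If the piece does not own $i$, this follows from $\tau_b\ge\tau_i/2$. If it does, then either $\beta\le\tau_i$, in which case the bound in (E2) decays fast enough, or $\tau_i>R\ge u_i,u_b$.

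Run the steps from $i$ to $b$ with a random tilt $\pm C/\tau_i$. Then apply Theorem 10 to the remaining arm, discard paths violating (10), and thin as before. Lemma 3, with a tube of radius $\kappa\tau_i/4$, and (E1) give $Q\gtrsim1$ on $I$.

Finally, add a dummy variable at each end of the chain. Each trial has cost linear in its number of edges, so Theorem 13 samples the values at the cuts in expected time $O(n)$. We fill in each piece by repeating its trial. This takes $\mathbb E[1/Q]=O(1)$ attempts on average. ∎

### 6.2. Arms which rarely reach the wall.

Say that the first $k$ edges are *clear* if none is long and $t_k\le\delta\min(w_k,R)$. A clear arm has $\sigma_k<4R$, by the remarks after (5). By Lemmas 4(a) and 7, it also satisfies
$$f_k(R)\lesssim\delta f_k(0).\tag{13}$$

**Lemma 16.** *Consider a clear arm with slack $t$ at $R$, and fix $\eta\in(0,1)$. If $t=0$, then $F^R=F$. Otherwise, define $y_*>0$ by $f(y_*)=0.9f(0)$. Then $y_*\le R-t$, and with constants depending on $\eta$:*

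- (a) $F^R(y)\gtrsim F(y)$ *for $y_*\le y\le R-\eta t$;*
- (b) $\int_z^RF^R\gtrsim f(z)$ *for $0\le z\le R-\eta t$.*

*Proof.* If $t=0$, the arm has total length at most $R$. Otherwise, take a large absolute $N$, and then $\delta$ small in terms of $N$. By (6) and (13), $f(R-Nt)<f(0)/2$. Since $2\rho f(\rho)=\int_0^{2\rho}g\ge\rho f(0)$, both $\rho$ and $y_*$ are less than $R-Nt$.

For $y_*\le y\le R-Nt$, (L2) gives $F(y)\ge F(R)/10$. Lemma 7 gives $F(2R-y)\lesssim e^{-cN}F(R)$. So $F^R\ge F/2$ on this interval, by Lemma 8.

To get closer to the wall, we show that
$$\int_{R-\eta t}^RF^R\gtrsim f(R).\tag{14}$$
Run the killed walk from $r_1$, with its law divided by $2r_1$ so that its final density is $F$. Let $T$ be the first time it exceeds $R'=R-\eta t/2$ while alive. The event $T\le k$ has mass at least $f(R)$.

Given $T$ and $d_T=z$, formula (2) says that the walk survives and ends above $z'=R+Nt$ with probability $\mathbb P(z'-z<S<z'+z)$, where $S$ is the sum of the remaining steps. By (L1), this is at least a constant independent of $N$ if $z>z'$ or $\|T,k\|>N^2t$. These two possibilities therefore have mass at most $Cf(R+Nt)\le f(R)/2$.

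For fixed $T$, the density of $d_T$ is nonincreasing above $R'$. Indeed, it is proportional to $\int_{d_T-r_T}^{R'}F^{R'}_{T-1}$, since $\rho\le R'$. So mass $\gtrsim f(R)$ has both $d_T<R'+\eta t/4$ and $\|T,k\|\le N^2t$. By Lemma 3, a fixed fraction of it then stays within $\eta t/4$ of $d_T$. Those paths stay in $[R/2,R]$ after time $T$, so they survive and are confined. This proves (14).

Thus $F^R\gtrsim F(R)$ both at $R-Nt$ and at some point of $[R-\eta t,R]$. Log-concavity gives the same bound in between, where $F\lesssim F(R)$. This proves (a).

For (b), integrate (a), with $\eta/2$ in place of $\eta$, from $\max(z,y_*)$ to $R-\eta t/2$. By Lemma 7 and (L2), $f(R-\eta t)\ge(1+c\eta)f(R-\eta t/2)$, so the integral is $\gtrsim f(z)$. ∎

### 6.3. Choosing the ends.

Let $p\ge2$ be the first index for which the first $p$ edges are not clear, with $p=\infty$ if there is none. Symmetrically, let $q\le n-2$ be the last index for which $r_n,\dots,r_{q+1}$ are not clear, or $-\infty$.

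Both can be found in one scan. With $\theta=\delta\min(w_k,R)$, the test for $k\ge2$ is $\sum_{i\le k}\mu(r_i,\theta)\le R+\theta$. Whenever this test is made, $\sigma_k<5R$, so only $O(\delta^{-2})$ entries exceed $2\theta$. It suffices to maintain that many largest entries and the sum of squares.

Suppose $k\le p$, none of the first $k$ edges is long, and $t_k>0$. Let $a(k)$ be the least $a$ with $\|a,k\|\le t_k/2$. When $p<\infty$, define the *left anchor* $(a,\alpha)$ and a number $\bar\alpha$ as follows.

1. If edge $p$ is not long, take $a=a(p)$, $\alpha=t_p$ and $\bar\alpha=2t_p$.
2. If it is long and $\varepsilon_p\le t_{p-1}$, take $a=a(p-1)$, $\alpha=\infty$ and $\bar\alpha=\varepsilon_p$.
3. If it is long and $\varepsilon_p>t_{p-1}$, take $a=p$ and $\alpha=\bar\alpha=\min\{\varepsilon_p,\ K_1t_{p-1}(z)\}$, where $z=r_p-R$.

The slack $t_{p-1}(z)$ is positive because the polytope has nonempty interior. Define the right anchor and $\bar\beta$ symmetrically.

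**Lemma 17.** *Whatever the value of $\beta$, the following hold.*

- (a) *If $b\ge p$, the left anchor is admissible and $\alpha_p\le\bar\alpha$.*
- (b) *If $k<p$, $k\le b$ and $\beta_k\le K_0t_k$, then $(a(k),\infty)$ is admissible.*

*Proof.* The bound on $\alpha_p$ is immediate from the recursion. We first treat all the cases with $a=a(k)$, namely anchors of types 1 and 2 and part (b). Write $t=t_k$.

Removing entries whose squares sum to at most $t^2$ reduces $\sum\mu(r_i,t)$ by at most $t/4$, and so leaves the slack at least $t/2$. Hence $t/2\le t_a\le t$, and $a\ge2$. In each case $\tau_a\le(K_0+1)t$. Also $\tau_a\ge\min(t,\|a,k\|,R)$ and $t\le3R$. Minimality of $a$ then gives $\tau_a+r_a\gtrsim t$.

For (E1), put $y=R-u$ and $r=r_a$. Since $\kappa$ is small, Lemma 7 gives $F_a(y)\gtrsim F_a(R)$. We need $F^R_a(y)\gtrsim F_a(y)$. Note that $u+r\gtrsim t\ge t_{a-1}$.

If $r\ge u$, this follows from (4) and Lemma 16(b), since $R-|y-r|\gtrsim t$. If $r<u$, then $u\gtrsim t$ and $t_{a-1}\ge t/2$. So $F_{a-1}\asymp F_{a-1}(R)$ on $[y-r,y+r]$, and Lemma 16(a) applies on $[y-r,y]$. Again (4) gives the claim.

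For (E2), Lemma 7 gives
$$F_a(R-u)\lesssim F_a(R)e^{Cu/t}.\tag{15}$$
When $\alpha=\infty$ this is enough, provided $K\ge2C(K_0+1)$.

For type 1, we have $t>\delta w_p/5$. By (5), $w_a\asymp t$ and $R-\rho_a\lesssim t$. If $\rho_a\le R/2$, then $u\le R\lesssim t$, so (15) is again enough. Otherwise $\sigma_a\asymp\rho_a$, and $f_a(R)\gtrsim f_a(\rho_a)\ge f_a(0)/2$ by (6). Hence $F_a(R)\gtrsim1/(\rho_at)$. On the other hand, (3) and Lemma 4(c), applied to $g$, give $F_a(R-u)\lesssim e^{-cu^2/t^2}/(\rho_at)$. This proves (E2).

It remains to treat type 3. Put $f=f_{p-1}$. By (4) and Lemma 16(b),
$$F_p(R-u)\le\frac{f(z+u)}{2r_p},\qquad\text{and}\qquad F^R_p(R-u)\gtrsim\frac{f(z+u)}{2r_p}\ \text{ for }0\le u\le\varepsilon_p/2.$$
Now (6) gives (E1) for small $\kappa$. It gives (E2) for large $K_1$ if $\alpha=K_1t_{p-1}(z)$. If $\alpha=\varepsilon_p$, then (E2) only concerns $u\le\alpha$, and follows from the monotonicity of $f$. ∎

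We therefore have two admissible ends whenever
$$p\le q,\qquad\text{or}\qquad\bar\beta\le K_0t_q,\qquad\text{or}\qquad\bar\alpha\le K_0\tilde t_p.\tag{16}$$
A condition involving a missing anchor is considered false. If $p\le q$, we use both anchors. Otherwise, if the second condition holds, we use the right anchor and the left end $(a(q),\infty)$. The third case is symmetric.

### 6.4. When confinement is inexpensive.

A long edge $k$ forces $p\le k$ and $q\ge k-1$. So if (16) fails, either there is no long edge, or the only one is edge $p=q+1$.

**Lemma 18.** *If (16) fails and there is no long edge, an unconfined polygon is confined with probability at least $1/2$.*

*Proof.* Suppose not. Let $j$ be a median of the first index with $d_j>R$, given that there is one. Then the polygon leaves the ball at or before $j$ with probability at least $1/4$, and likewise at or after $j$. Write $F=F_j$ and $\tilde F=\tilde F_j$. The density of $d_j$ is $\varphi\propto F\tilde F$.

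We first show that $\mathbb P(d_j>R)\gtrsim1$. We may assume that this probability is at most $1/16$. By Lemma 8, the set
$$\{y\le R:F(2R-y)\ge F(y)/16\}$$
then has probability at least $1/8$. Choose $y_1$ in it so that $[0,y_1]$ and $[y_1,R]$ each have probability at least $1/32$. Choose $y_2$ in the same way for $\tilde F$. By symmetry, assume $y_1\le y_2$.

By (L2), $\varphi\gtrsim\sup\varphi$ on $[y_1,y_2]$. Thus
$$y_2-y_1\lesssim1/\sup\varphi\lesssim R-y_2.$$
Log-concavity and the choice of $y_2$ now give $\tilde F(y_1)\lesssim\tilde F(y_2)$. On $[R,2R-y_2]$ we have $F\ge F(y_1)/16$ and $\tilde F\ge\tilde F(y_2)/16$. So $\varphi\gtrsim\sup\varphi$ there, and $\mathbb P(d_j>R)\gtrsim1$.

Next, put $\ell=\min(w_j,\tilde w_j,R)$. Lemma 4(d) gives
$$\int F\tilde F\gtrsim\ell F(R)\tilde F(R),\qquad\tilde F(R+h)\le\tilde F(R)e^{Ch/\ell}\quad(h\ge0).$$
If $t_j\le c_2\ell$ for a small $c_2$, Lemma 7 gives $F(R+h)\lesssim F(R)e^{-ch/t_j}$, and hence $\mathbb P(d_j>R)\lesssim c_2$. So there is an absolute $c_2>0$ with $t_j>c_2\ell$, and likewise $\tilde t_j>c_2\ell$.

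Take $K_0\ge5/c_2$ and $\delta<c_2$. By symmetry, assume $\ell=\min(w_j,R)$. Then the first $j$ edges are not clear, so $p\le j$ and
$$\bar\alpha=2t_p\le w_p\le5\ell\le K_0\tilde t_j\le K_0\tilde t_p.$$
This contradicts the failure of (16). ∎

**Lemma 19.** *Suppose (16) fails and edge $p$ is long. Let $\mathbb P_0$ be the unconfined law conditioned on $d_{p-1},d_p\le R$. Then confinement has probability $\gtrsim1$ under $\mathbb P_0$, and $\mathbb P_0$ can be sampled in expected time $O(n)$.*

*Proof.* Write $x=d_{p-1}$, $y=d_p$, $r=r_p$, $\varepsilon=\varepsilon_p$ and $z=r-R$. Let $f,F,t$ and $\tilde f,\tilde F,\tilde t$ refer to the clear arms on the two sides of edge $p$.

Since $\bar\alpha,\bar\beta\le\varepsilon$, the failure of (16) gives $\varepsilon>t(R),\tilde t(R)$. Both anchors therefore have type 3, and
$$K_1\tilde t(z)>t(R),\qquad K_1t(z)>\tilde t(R).\tag{17}$$

Under $\mathbb P_0$, the density of $x$ on $[0,R]$ is proportional to
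$$F(x)\,\bigl(\tilde f(r-x)-\tilde f(R)\bigr)_+.$$
The second factor is nondecreasing. By Lemma 16(b), it is comparable to $\tilde f(r-x)$ when $R-x\le\varepsilon/2$.

If $t(R)=0$, the left arm is always confined. Otherwise, monotonicity and (13) give $\mathbb P_0(x<y_*)\le1/8$. By (6), (17) and Lemma 7, the density of $x$ is constant up to bounded factors on $[R-ct(R),R]$. So $\mathbb P_0(x>R-\eta t(R))\le1/8$ for a small absolute $\eta$. The same holds for $y$. The arms are independent given $(x,y)$, so Lemma 16(a) proves the first assertion.

For the second, consider the unconfined density of $x$, which is proportional to
$$J(x)=F(x)\bigl(\tilde f(r-x)-\tilde f(r+x)\bigr).$$
Up to a fixed factor this is a product of two polytope volumes, so Theorem 10 evaluates ratios of its values within constant factors. By (13) and log-concavity, the second factor is at least $\tilde f(r-x)/2$ for $x\ge R/2$.

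Suppose $t(R)>0$. Compute the shape $(\lambda,s)$ of $F$ at $R$ and the shape $(\tilde\lambda,\tilde s)$ of $\tilde f$ at $z$. Then $J$ has shape $(\lambda-\tilde\lambda,\min(s,\tilde s))$ at $R$. Put
$$\ell=\bigl(|\lambda-\tilde\lambda|+1/s+1/\tilde s\bigr)^{-1}.$$
The integral of $J$ on at least one side of $R$ is $\lesssim\ell J(R)$. If $\mathbb P(x>R)\ge1/4$, this is true on the left side, and log-concavity gives $J(R-N\ell)\lesssim J(R)/N$ for large $N$. For a large absolute $N$, the estimates from Theorem 10 then certify that
$$J(R-N\ell)\le J(R)/2.\tag{18}$$

We try to certify (18) and its analogue for $y$, skipping a side whose slack at $R$ is zero. If neither is certified, then $\mathbb P(x,y\le R)\ge1/2$, and we use rejection from Theorem 10.

If (18) is certified, the shape of $J$ and log-concavity give $J(R-u)\lesssim J(R)e^{-cu/\ell}$ for all $u\ge0$. Draw $u\in[0,\varepsilon]$ with density proportional to $e^{-cu/\ell}$. Run the trials of Theorem 10 for the two polygons with common edge $x=R-u$. Thin to a constant density, and discard the result if $y>R$. This samples $\mathbb P_0$. The event $u\le\min(c\ell,\varepsilon/2)$ has probability $\gtrsim1$, and on it the attempt succeeds with probability $\gtrsim1$. ∎

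### 6.5. The algorithm.

```
CONFINED-POLYGON(r, R)
    compute p, q and the anchors
    if (16) holds
        choose two admissible ends by Lemma 17
        sample the diagonals by Proposition 15
    else
        repeat
            if there is no long edge, sample the diagonals by Theorem 10
            else sample the diagonals by Lemma 19
        until every diagonal is at most R
    draw n − 3 independent uniform dihedral angles
    return the polygon with these diagonals and angles
```

**Theorem 20.** *There is an algorithm with the following property. Let $n\ge4$, let $r_1,\dots,r_n>0$ and $\max(r_1,r_n)\le R\le\infty$, and suppose that $P(\vec r,R)$ has positive volume. Given $(\vec r,R)$, the algorithm returns a polygon distributed exactly according to the standard measure in rooted spherical confinement of radius $R$. Its expected number of operations is at most $Cn$, where $C$ is an absolute constant.*

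*Proof.* For $R=\infty$, repeat the trial of Theorem 10 until it succeeds. For $R<\infty$, use the procedure above. The setup takes $O(n)$ operations, by Section 6.3 and Lemma 6. If (16) holds, Lemma 17 and Proposition 15 apply. Otherwise, by Lemmas 18 and 19, the loop runs $O(1)$ times in expectation, at expected cost $O(n)$ each.

In all cases the diagonals are uniform on $P(\vec r,R)$. By Theorem 1, attaching uniform angles gives the required distribution. ∎

Since the output has $n$ vertices, no sampler has a smaller order of running time.

## 7. Comparison with earlier samplers and open questions.

Moore and Grosberg [14] and Diao, Ernst, Montemayor and Ziegler [7] generate vertices successively from their conditional distributions, which requires evaluating functions such as $F_k$ or $F_k^R$. Our algorithm needs volumes only up to constant factors, and replaces exact evaluation by coin flips.

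The methods of [3, 5] propose uniform increments of the diagonals and reject. In Theorem 10 the walk is instead run inwards from both ends and closed by Proposition 9. The sampler of [16] rests on an algorithm of Marchal [13], which uses an explicit eigenfunction for unit edges and $R=1$. Theorem 13 requires no eigenfunction. The conformal barycenter sampler of Cantarella and Schumacher [4] handles arbitrary edgelengths in any dimension in linear time, but its samples are weighted and unconfined.

Exact sampling has been deduced from decay of correlations by Feng, Guo and Yin [8] and, using Bernoulli factories, by Anand, Göbel, Pappik and Perkins [1]. Lee, Doucet and Łatuszyński [11] applied factories to path measures. In Theorem 13 the decay is itself deduced from log-concavity, and the kernels may vanish on large sets.

Theorem 20 concerns exact real arithmetic. Its constants are large, we have not implemented the algorithm, and we make no claim about speed at practical values of $n$. The Markov chain of [6] also applies to toric symplectic manifolds other than polygon spaces, which we do not treat. We close with some questions.

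- Is there a linear-time sampler for all radii which avoids Bernoulli factories and is fast in practice?
- What is the bit complexity of sampling to a prescribed precision?
- Can linear time be achieved for the slab model of [6], whose constraints involve all pairs of vertices, or for planar polygons?

## Appendix A: Proofs of Lemmas 3 and 4.

*Proof of Lemma 3.* Center the steps, and assume $s=1$ and $\theta\le1$. For small $\eta$, divide the steps into at most $N=\lceil3/\eta\rceil$ consecutive groups, each of which is a single step or has variance at most $\eta$.

By (L1), the sum of a group of the second kind lies in $[0,\theta/(2N)]$ with probability at least $c\theta\sqrt\eta$. By Kolmogorov's inequality, its partial sums leave $[-\theta/2,\theta/2]$ with probability at most $4\eta/\theta^2$. Fix $\eta=\eta(\theta)$ so that the second bound is at most half the first. A single step lies in $[0,\theta/(2N)]$ with probability at least $c\theta/N$.

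Hence, with probability at least $c_\theta$, the walk stays in $[-\theta,\theta]$ and ends in $[0,\theta/2]$. The same holds for $[-\theta/2,0]$. The subprobability density in question is log-concave and is at least $c_\theta$ somewhere on each side of $0$. So it is at least $c_\theta$ at $0$. ∎

*Proof of Lemma 4.* (a) Deal the entries alternately, in decreasing order, into two lists. Their sums of squares are at least $\sigma^2/2$ and $w^2/2$. If $f_1,f_2$ are their densities, then $|f'|\le\|f_1\|_\infty\|f_2'\|_1=2f_1(0)f_2(0)\lesssim1/(\sigma w)$.

(b) Fourier inversion gives
$$F(y)=\frac1\pi\int_0^\infty\xi\sin(\xi y)\prod\operatorname{sinc}(r_i\xi)\,d\xi.$$
Put $v=\delta_0\sigma\xi$. Since $\operatorname{sinc}^2x\le(1+x^2/3)^{-1}$, concavity of the logarithm bounds the absolute value of the product by $(1+v^2/3)^{-1/(2\delta_0^2)}$. With $|\sin\xi y|\le\xi y$, this gives the upper bound. It also shows that the range $v>\pi$ contributes $o(y/\sigma^3)$ as $\delta_0\to0$. The integrand is nonnegative for $v\le\pi$, and the range $\xi\le1/\sigma$ contributes at least $cy/\sigma^3$.

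(c) Hoeffding's inequality and monotonicity give $f(y)\le(2/y)e^{-y^2/(8\sigma^2)}$. This settles $y\ge C\sigma$. If $\rho\le\delta_0\sigma$, the remaining range follows by integrating (b) and using monotonicity.

If $\rho>\delta_0\sigma$, it suffices to prove $f(\rho)\le(1-c)f(0)$, and we may assume $m\ge2$. A walk which stays within $\rho/4$ of $3\rho/4$ is never killed. So (2) and Lemma 3 give $g(0)-g(3\rho/2)\gtrsim g(0)$. By log-concavity, $g(z+3\rho/2)\le(1-c)g(z)$ for all $z\ge0$. Therefore
$$2\rho\,(f(0)-f(\rho))=\int_0^\rho g-\int_\rho^{2\rho}g\ \ge\int_0^{\rho/2}\bigl(g(z)-g(z+3\rho/2)\bigr)dz\ \gtrsim\rho f(0).$$

(d) Let $F_*=\sup_{[0,y]}F$. By (b) if $y\le\delta_0\sigma$, and by (a) and (c) otherwise, $\int_0^yF\gtrsim\min(w,y)F_*$. If $F(y-u)<F(y)/e$, log-concavity gives $\int_0^yF\le2uF_*$. So $u\gtrsim\min(w,y)$. ∎

## Appendix B: Proof of Lemma 6.

Let $t_0$ solve $\sum\mu(r_i,t_0)=z$, with $t_0=\infty$ if $z=0$. Both $t$ and $t_0$ can be found in linear time. Test the median of the undecided breakpoints $r_i/2$, and absorb the decided half into running sums. At the end, solve a quadratic equation.

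Clearly $t\le\min(t_0,\sigma)$. For $\tau=\min(t_0/2,\sigma/6)$, the inequality
$$\mu(r,\tau)-\mu(r,2\tau)\ge\min\bigl(\tau,r^2/(32\tau)\bigr)$$
gives $\sum\mu(r_i,\tau)\ge z+\tau$. So $t\asymp\min(t_0,\sigma)$.

Let $\lambda_*$ be the tilt with mean exactly $z$, and let $s_*$ be the corresponding standard deviation. The elementary bounds
$$\mu(r,1/\lambda)\le r\coth(\lambda r)-1/\lambda\le\mu(r,1/(2\lambda))$$
place $\lambda_*$ in $[1/(2t_0),1/t_0]$. Since $s_*^2\asymp\sum\min(r_i^2,\lambda_*^{-2})$, we get $t\asymp\min(s_*,1/\lambda_*)$ and $s_*\lesssim t\sqrt m$.

Changing the tilt by at most $c/s_*$ changes each variance by a bounded factor, and the derivative of the mean is the variance. It therefore suffices to find $\lambda_*$ to within $c/s_*$. If $\sigma\le t_0$, this takes $O(1)$ bisection steps. Otherwise $t\asymp t_0$, and it takes $O(\log(2m))$ steps, in which the mean is needed only to within $ct$.

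To make those steps cheap, note that for $\lambda\asymp1/t$ the function $r\coth(\lambda r)$ has second derivative $O(1/t)$ in $r$. It is also within $ct/m$ of $r$ once $r\ge Ctm^{1/4}$. Replace it by $r$ in that range. Below it, use linear interpolation on a grid of mesh $ct/\sqrt m$. The total error is at most $ct$.

One pass over the list accumulates the interpolation weights at the $O(m^{3/4})$ grid points. Each bisection step then costs $O(m^{3/4})$, so the total cost is $O(m)$. ∎
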